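\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\f}{\mathfrak f}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}
\title{Rank growth of elliptic curves in cyclic extensions\\ of degree $7$, $9$, and $18$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The heuristics of David--Fearnley--Kisilevsky and Mazur--Rubin predict that an elliptic curve acquires new points over only finitely many cyclic extensions of degree $d$ when $\varphi(d)\ge6$. We show that this prediction fails over imaginary quadratic fields, by a power of the conductor. If $2$ does not split in such a field $K$, the non-CM curve $y^2=x^3-9x+9$ acquires new points over $\gg X^{1/4-\epsilon}$ cyclic extensions of $K$ of degree $9$ with conductor of norm at most $X$. We prove a similar result in degree $18$. Over $\Q(\sqrt{-7})$, we show that the curve $X_0(49)$ has $\gg X^{2/3-\epsilon}$ twists of order $7$ with vanishing central value. Our constructions do not apply over $\Q$.
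\end{abstract}
\tableofcontents

\section{Introduction}

Let $E$ be an elliptic curve over a number field $K$, and let $L/K$ be a cyclic extension of degree $d$. We say that $E$ has \emph{new points} over $L$ if a faithful character of $\Gal(L/K)$ occurs in $E(L)\otimes\C$. All $\varphi(d)$ faithful characters then occur, so the rank of $E(L)$ exceeds by at least $\varphi(d)$ the rank of the subgroup generated by the points over proper subextensions. The equivariant Birch and Swinnerton-Dyer conjecture asserts that this happens exactly when $L(E/K,\chi,1)=0$ for the faithful characters $\chi$.

Let $N_d(E/K,X)$ be the number of cyclic extensions $L/K$ of degree $d$, with conductor of norm at most $X$, over which $E$ has new points. For $K=\Q$, David, Fearnley, and Kisilevsky \cite{DFK} used random matrix theory to conjecture that only finitely many twists of a given prime order $d\ge7$ vanish. Mazur and Rubin \cite{MR} were led by the statistics of modular symbols to a finiteness conjecture that covers every order $d$ with $\varphi(d)\ge6$.

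Both conjectures rest on a heuristic count that makes sense over any number field. After normalization, the central value of a twist of order $d$ and conductor $\f$ should be an integer of a real field of degree $\varphi(d)/2$, of size about $\norm{\f}^{1/2}$ in each embedding. It should therefore vanish with probability about $\norm{\f}^{-\varphi(d)/4}$. There are $O(X^{1+\epsilon})$ characters of order $d$ with $\norm{\f}\le X$, so these probabilities have a finite sum when $\varphi(d)\ge6$. This raises the following question, of which the first case after $\Q$ is that of quadratic fields.

\begin{question}\label{question}
Is $N_d(E/K,X)$ bounded as $X\to\infty$ whenever $\varphi(d)\ge6$?
\end{question}

Infinite families are known for small $d$. Fearnley, Kisilevsky, and Kuwata \cite{FKK} proved that $N_3(E/K,X)$ is unbounded as soon as $E$ has a point of infinite order over a cyclic extension of degree dividing $3$. The work closest to ours is that of Mazur, Rubin, and Shlapentokh \cite{MRS}, who consider pencils of cyclic points on elliptic curves and obtain one of degree $5$ over $\Q(i)$ from Bring's curve. These degrees lie outside the range of Question~\ref{question}.

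In this article we give a negative answer to Question~\ref{question}, with explicit curves and with lower bounds that are powers of $X$. We fall short of the ground field $\Q$: the conjectures of \cite{DFK} and \cite{MR} are stated for Dirichlet characters, and our results do not decide them. The obstruction is explained in \S\ref{section: real}.

We use the following notation. All number fields lie in a fixed algebraic closure $\Qbar$, and $G_K=\Gal(\Qbar/K)$. By the conductor of an abelian extension or of a character we mean its finite part, and $\norm{\f}$ is the absolute norm of the ideal $\f$. We fix a primitive $27$th root of unity $\zeta$, and put $\zeta_9=\zeta^3$ and $\omega=\zeta^9$. Implied constants may depend on $K$, on $\epsilon$, and on the curves and covers under consideration.

\subsection{Three elliptic curves}

Our results concern the curves
\[
E_9\colon y^2=x^3-9x+9,\qquad E_{18}\colon y^2=x^3-3x-1,
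\]
\[
E_7\colon y^2=x^3+21x^2+112x.
\]
The first two have $j$-invariants $6912$ and $2304$. Neither is among the thirteen rational CM $j$-invariants, so these curves do not have complex multiplication. The curve $E_7$ is a model of $X_0(49)$ and has complex multiplication by $\Q(\sqrt{-7})$.

Each of the three is a quotient of a curve with many automorphisms. For $E_7$ this is the Klein quartic. For $E_9$ it is a curve of genus $6$ whose Jacobian is geometrically isogenous to $E_9^6$. We use a twist of this curve that is a cyclic \emph{cubic} cover of a conic. Its map to $E_9$ is defined only over a cyclotomic extension, and this is what turns the cubic characters given by the cover into characters of order $9$.

\subsection{Main results}

\begin{theorem}\label{theorem: nine}
Let $K$ be a number field in which $-1$ is a sum of two squares and which does not contain $\zeta_9+\zeta_9^{-1}$. For every $\epsilon>0$ and all sufficiently large $X$, the following hold:
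\begin{itemize}
\item[\rm(i)] $N_9(E_9/K,X)\gg X^{1/4-\epsilon}$;
\item[\rm(ii)] $N_{18}(E_{18}/K,X)\gg X^{1/4-\epsilon}$.
\end{itemize}
\end{theorem}

The hypotheses hold for every imaginary quadratic field in which $2$ does not split, since these are the quadratic fields that split the Hamilton quaternions. Examples are $\Q(i)$, $\Q(\sqrt{-2})$, and $\Q(\sqrt{-3})$.

Our second result treats a prime degree, and gives unconditional vanishing of $L$-values.

\begin{theorem}\label{theorem: seven}
Let $K=\Q(\sqrt{-7})$. For every $\epsilon>0$ and all sufficiently large $X$, the following hold:
\begin{itemize}
\item[\rm(i)] $N_7(E_7/K,X)\gg X^{2/3-\epsilon}$;
\item[\rm(ii)] there are $\gg X^{2/3-\epsilon}$ characters $\chi$ of $G_K$ of order $7$, with conductor of norm at most $X$, such that $L(E_7/K,\chi,1)=0$.
\end{itemize}
\end{theorem}

In \S\ref{section: specializations} we count the characters obtained by specializing a cyclic cover of the line. Theorem~\ref{theorem: nine} is proved in \S\ref{section: nine}, and Theorem~\ref{theorem: seven} in \S\ref{section: seven}. In \S\ref{section: remarks} we describe the geometry behind Theorem~\ref{theorem: nine} and the limits of the method.

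\section{Specializations of cyclic covers}\label{section: specializations}

In this section we bound the conductor of a specialization, and the number of specializations that give the same character. For $t=(t_0:t_1)\in\PP^1(K)$, let
\[
H(t)=\prod_v\max(|t_0|_v,|t_1|_v)
\]
be the height relative to $K$, where $|\cdot|_v$ is the normalized absolute value at $v$. By Schanuel's theorem \cite{Sch},
\begin{equation}\label{equation: Schanuel}
\#\{t\in\PP^1(K):H(t)\le B\}\asymp B^2 .
\end{equation}

\subsection{Conductors}

\begin{lemma}\label{lemma: conductor}
Let $D\subset\PP^1_K$ be a reduced divisor of degree $r$, let $Y\to\PP^1_K\setminus D$ be a finite \'etale cover, and let $K_0/K$ be a finite Galois extension. For $t\in\PP^1(K)\setminus D$, let $K_t$ be the field generated over $K_0$ by all the points of $Y$ above $t$. Then every abelian extension of $K$ contained in $K_t$ has conductor of norm $O(H(t)^r)$.
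\end{lemma}

\begin{proof}
Let $\Phi$ be a binary form of degree $r$ over $\mathcal O_K$ that defines $D$. The degrees $[K_t:K]$ are bounded by some integer $M$. Choose a finite set $S$ of primes, containing those that divide $M!$ or ramify in $K_0$, such that $Y$ extends to a finite \'etale cover of the complement of $\Phi=0$ in $\PP^1$ over $\mathcal O_{K,S}$. Then $K_t/K$ is unramified outside $S$ and the primes dividing the integral ideal
\[
\mathfrak a_t=\Phi(t_0,t_1)\,(t_0\mathcal O_K+t_1\mathcal O_K)^{-r},
\]
whose norm is $O(H(t)^r)$. Outside $S$ the ramification is tame, so the conductor exponents are at most $1$. At primes of $S$ they are bounded, because the degree is bounded.
\end{proof}

\subsection{Multiplicities}

Let $\ell$ be a prime. Let $C/K$ be a smooth, projective, geometrically connected curve of genus at least $2$, with a $K$-automorphism $\sigma$ of order $\ell$ such that $C/\langle\sigma\rangle\simeq\PP^1_K$. The fiber over a point $t\in\PP^1(K)$ outside the branch locus is a $\Z/\ell\Z$-torsor. It thus defines a homomorphism $\psi_t\colon G_K\to\Z/\ell\Z$.

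We use the following theorem of Dimitrov, Gao, and Habegger.

\begin{theorem}[{\cite[Thm.~1.1]{DGH}}]\label{theorem: DGH}
For each $g\ge2$ there is a constant $c=c(g,[K:\Q])$ such that every smooth, projective, geometrically connected curve of genus $g$ over $K$ has at most $c^{1+\rho}$ rational points, where $\rho$ is the rank of its Jacobian over $K$.
\end{theorem}

\begin{proposition}\label{proposition: multiplicity}
Let $\psi\colon G_K\to\Z/\ell\Z$ be a continuous homomorphism of conductor $\f$. For every $\epsilon>0$, the number of $t\in\PP^1(K)$ with $\psi_t=\psi$ is $O(\norm{\f}^\epsilon)$.
\end{proposition}

\begin{proof}
Let $C^\psi$ be the twist of $C$ by the torsor $\psi$. Every $t$ with $\psi_t=\psi$ lifts to a point of $C^\psi(K)$, so it suffices to bound $\#C^\psi(K)$.

Put $J=\Jac(C)$ and $J^\psi=\Jac(C^\psi)$. Since the quotient by $\sigma$ has genus $0$, we have $1+\sigma+\dots+\sigma^{\ell-1}=0$ on both Jacobians. Thus $\Z[\mu_\ell]$ acts on them over $K$, and $\lambda=1-\sigma$ is an isogeny dividing $\ell$. The twisting cocycle takes values in $\langle\sigma\rangle$, which acts trivially on $J[\lambda]$. Hence $J^\psi[\lambda]\simeq J[\lambda]$ as Galois modules.

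Let $S$ consist of the infinite places, the primes dividing $\ell\f$, and the primes of bad reduction of $J$. Then $J^\psi$ has good reduction outside $S$, and the Kummer map gives an injection
\[
J^\psi(K)/\lambda J^\psi(K)\hookrightarrow H^1(G_{K,S},J[\lambda]),
\]
where $G_{K,S}$ is the Galois group of the maximal extension of $K$ unramified outside $S$. The field $K'=K(J[\lambda],\mu_\ell)$ does not depend on $\psi$. By inflation-restriction and Kummer theory over $K'$, the group on the right has $\mathbb F_\ell$-dimension $O(\#S)$.

It follows that $J^\psi(K)$ has rank $O(1+k)$, where $k$ is the number of primes dividing $\f$. Theorem~\ref{theorem: DGH} gives $\#C^\psi(K)\le A^{1+k}$ with $A$ independent of $\psi$, and $A^k=O(\norm{\f}^\epsilon)$.
\end{proof}

\section{Extensions of degree $9$ and $18$}\label{section: nine}

Throughout this section $K$ is as in Theorem~\ref{theorem: nine}. We attach a cyclic extension of degree $9$ to almost every $K$-point of the conic
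\[
\mathcal Q\colon p_0^2+p_1^2+p_2^2=0,
\]
and then write down points of $E_9$ and $E_{18}$. Since $-1$ is a sum of two squares in $K$, we may fix an isomorphism $\mathcal Q\simeq\PP^1_K$. We use it to define the height of a point of $\mathcal Q(K)$.

The group $(\Z/27\Z)^*$ is the product of $\{\pm1\}$ and the cyclic group of order $9$ generated by $4$. We may therefore define homomorphisms $e\colon G_K\to\{\pm1\}$ and $a\colon G_K\to\Z/9\Z$ by
\[
g(\zeta)=\zeta^{e(g)4^{a(g)}}.
\]
We omit the argument $g$ when it is clear. Since $4^a\equiv1+3a\pmod 9$, we have
\begin{equation}\label{equation: roots of unity}
g(\omega)=\omega^e,\qquad g(\zeta_9)=(\omega^a\zeta_9)^e .
\end{equation}
For $i\in\Z/3\Z$, let $\theta_i=\zeta_9^{4^i}+\zeta_9^{-4^i}$. These are the roots of $x^3-3x+1$, and $g(\theta_i)=\theta_{i+a}$. By hypothesis $F=K(\theta_0)$ is a cubic extension of $K$. It is the fixed field of the kernel of $a$ modulo $3$.

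\subsection{A cubic cover of the conic}\label{section: cover}

Consider the linear forms
\[
u_i=\sum_{j\in\Z/3\Z}(1+\theta_{i+j})\,p_j\qquad(i\in\Z/3\Z).
\]
Letting $G_K$ act on coefficients, we have ${}^gu_i=u_{i+a}$. From $\sum\theta_i=0$, $\sum\theta_i^2=6$, and $\sum\theta_i\theta_{i+1}=-3$, we obtain $\sum u_i^2=9\sum p_j^2$. Thus the $u_i$ are homogeneous coordinates over $F$, in which $\mathcal Q$ has the equation $u_0^2+u_1^2+u_2^2=0$. Define
\[
\xi_\pm=u_0^2+\omega^{\pm1}u_1^2+\omega^{\pm2}u_2^2,\qquad h=\xi_+/\xi_-,\qquad n=\xi_+\xi_-/3 .
\]

\begin{lemma}\label{lemma: h}
The following hold.
\begin{itemize}
\item[\rm(i)] The function $h$ has four simple zeros and four simple poles on $\mathcal Q$. These eight points form the divisor $D$ of zeros of $n$.
\item[\rm(ii)] The quartic form $n$ has coefficients in $K$, and ${}^gh=(\omega^ah)^e$ for all $g\in G_K$.
\item[\rm(iii)] On $\mathcal Q$ we have
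\[
h+h^{-1}+2=\frac{3u_0^4}{n},\qquad h+h^{-1}-1=\frac{3u_1^2u_2^2}{n}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The conic $\xi_\pm=0$ meets $\mathcal Q$ where $(u_0^2:u_1^2:u_2^2)=(1:\omega^{\pm1}:\omega^{\pm2})$. For each sign this gives four distinct points, which are therefore simple intersections, and the two sets are disjoint. This proves (i).

For (ii), we compute
\[
{}^g\xi_\pm=\sum_i\omega^{\pm ei}u_{i+a}^2=\omega^{\mp ea}\xi_{\pm e}.
\]
The product $\xi_+\xi_-$ is thus invariant, and ${}^gh=\omega^{-2ea}h^e=(\omega^ah)^e$.

For (iii), the relation $\sum u_i^2=0$ gives $\xi_++\xi_-=3u_0^2$ and
\[
n=-(u_0^2u_1^2+u_1^2u_2^2+u_2^2u_0^2)=u_0^4-u_1^2u_2^2 .
\]
Now $h+h^{-1}+2=(\xi_++\xi_-)^2/(3n)=3u_0^4/n$. Subtracting $3$ gives the second identity.
\end{proof}

Let $T/K$ be the twist of $\mathbb G_m$ by $e$. Thus $T(\Qbar)=\Qbar^*$, with $g\in G_K$ acting by $z\mapsto g(z)^{e}$. By \eqref{equation: roots of unity}, the kernel of the cubing map on $T$ is the constant group $\Z/3\Z$, generated by $\omega$. The use of this torus for Kummer theory without roots of unity is standard; see, for example, \cite{Kom}.

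By \eqref{equation: roots of unity} and Lemma~\ref{lemma: h}(ii), the function $w=h/\zeta_9$ satisfies ${}^gw=w^e$. It therefore defines a $K$-morphism $\mathcal Q\setminus D\to T$. Pulling back the cubing map, we obtain a $\Z/3\Z$-cover of $\mathcal Q$ defined over $K$, with smooth projective model
\begin{equation}\label{equation: C}
C\colon\quad z^3=h/\zeta_9 .
\end{equation}
By Lemma~\ref{lemma: h}(i), this cover is totally ramified at the eight points of $D$. Hence $C$ is geometrically connected of genus $6$.

\subsection{Characters of order $9$}

Let $p\in\mathcal Q(K)\setminus D$, and choose coordinates for $p$ in $K$. From now on $u_i$, $h$, and $n$ denote values at $p$. We have $n\in K^*$. The $u_i$ are conjugate elements of $F$ that are not all zero, so none of them is zero.

Choose $z\in\Qbar$ satisfying \eqref{equation: C}. The homomorphism $\psi_p\colon G_K\to\Z/3\Z$ attached to the fiber of $C$ over $p$ is given by
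\[
g(z)=(\omega^{\psi_p(g)}z)^e .
\]
Define
\[
\chi_p=a+3\psi_p\colon G_K\to\Z/9\Z .
\]
This homomorphism is congruent to $a$ modulo $3$, so it is surjective. The fixed field $L_p$ of its kernel is a cyclic extension of $K$ of degree $9$, with cubic subextension $F$.

Put $\nu=\zeta z$, so that $\nu^3=h$, and let
\[
v_j=\omega^j\nu+\omega^{-j}\nu^{-1}\qquad(j\in\Z/3\Z).
\]

\begin{proposition}\label{proposition: v}
The numbers $v_0,v_1,v_2$ lie in $L_p$, and a generator of $\Gal(L_p/F)$ sends $v_j$ to $v_{j+1}$. They are distinct if $h\ne\pm1$. Each of them satisfies
\begin{equation}\label{equation: v}
v^3-3v-1=\frac{3u_1^2u_2^2}{n},\qquad (v-1)^2(v+2)=\frac{3u_0^4}{n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $g\in G_F$, and write $a(g)=3a'$. Since $4^3\equiv10\pmod{27}$, we have $4^{a(g)}\equiv1+9a'\pmod{27}$, and so $g(\zeta)=(\omega^{a'}\zeta)^e$. Put $k=a'+\psi_p(g)\in\Z/3\Z$, so that $\chi_p(g)=3k$. Then
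\[
g(\omega^j\nu)=(\omega^{j+k}\nu)^e,
\]
and hence $g(v_j)=v_{j+k}$. The kernel of $\chi_p$ is contained in $G_F$, so the first assertion follows.

The $v_j$ are the roots of $v^3-3v=h+h^{-1}$. This cubic has a repeated root only when $h+h^{-1}=\pm2$. Finally, \eqref{equation: v} follows from Lemma~\ref{lemma: h}(iii) and the factorization $v^3-3v+2=(v-1)^2(v+2)$.
\end{proof}

\subsection{New points}

As in the cubic case \cite{FKK}, we obtain points of trace zero by intersecting the elliptic curve with a line. Let $L'_p=L_p(\sqrt{3n})$. This field does not depend on the coordinates chosen for $p$, since $n$ is a form of even degree.

\begin{proposition}\label{proposition: points}
For all but finitely many $p\in\mathcal Q(K)$, the following hold:
\begin{itemize}
\item[\rm(i)] $E_9$ has new points over $L_p$;
\item[\rm(ii)] $L'_p/K$ is cyclic of degree $18$, and $E_{18}$ has new points over $L'_p$.
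\end{itemize}
\end{proposition}

\begin{proof}
We discard the finitely many $p$ that lie in $D$ or have $h=\pm1$. Since $u_0\ne0$, equation \eqref{equation: v} shows that $v_j\ne-2$. Put
\[
m=\frac{u_1u_2}{u_0^2}\in F,\qquad x_j=\frac{3(v_j+1)}{v_j+2},\qquad\text{so that}\qquad x_j-2=\frac{v_j-1}{v_j+2}.
\]
Expanding and then applying \eqref{equation: v}, we find
\[
x_j^3-9x_j+9=\frac{9(v_j^3-3v_j-1)}{(v_j+2)^3}=\frac{9m^2(v_j-1)^2}{(v_j+2)^2}=\bigl(3m(x_j-2)\bigr)^2 .
\]
Thus $P_j=(x_j,\,3m(x_j-2))$ is a point of $E_9(L_p)$. The three points $P_j$ are distinct and collinear, so their sum is zero. By Proposition~\ref{proposition: v}, this says that $P_0$ has trace zero from $L_p$ to $F$. Every character of $\Gal(L_p/K)$ that occurs in the subrepresentation of $E_9(L_p)\otimes\C$ generated by $P_0$ is therefore nontrivial on $\Gal(L_p/F)$, and hence faithful.

It remains to see that $P_0$ has infinite order. By Northcott's theorem, $E_9$ has only finitely many torsion points of degree at most $9$ over $K$. The point $P_0$ determines $v_0$, and hence the value of $h+h^{-1}$. This is a nonconstant function on $\mathcal Q$, so only finitely many $p$ give a torsion point. This proves (i).

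For (ii), the double cover of $\mathcal Q$ defined by $\sqrt{3n}$ is branched at the eight points of $D$, so it has genus $3$. By Faltings' theorem, $3n$ is a square in $K$ for only finitely many $p$. For all other $p$, the extension $L'_p/K$ is cyclic of degree $18$. By \eqref{equation: v}, the points
\[
P'_j=\bigl(v_j,\;u_1u_2\sqrt{3n}/n\bigr)
\]
lie in $E_{18}(L'_p)$. They are distinct, they lie on a horizontal line, and the subgroup of order $3$ of $\Gal(L'_p/K)$ permutes them cyclically. The element of order $2$ negates them. Every character in the subrepresentation generated by $P'_0$ is thus nontrivial on both subgroups of prime order, and hence faithful. The argument used for $P_0$ shows that $P'_0$ has infinite order for all but finitely many $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: nine}]
Apply Lemma~\ref{lemma: conductor} with $K_0=K(\zeta)$, with the divisor $D$ of degree $8$, and with $Y$ the fiber product over $\mathcal Q\setminus D$ of $C$ and the double cover defined by $\sqrt{3n}$. It shows that the conductors of $\psi_p$, $L_p$, and $L'_p$ have norm $O(H(p)^8)$. Hence there is a constant $c>0$ such that all three have norm at most $X$ whenever $H(p)\le cX^{1/8}$. By \eqref{equation: Schanuel}, there are $\gg X^{1/4}$ such points $p$, and all but finitely many satisfy the conclusions of Proposition~\ref{proposition: points}.

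The field $L'_p$ determines its subextension $L_p$. The field $L_p$ leaves at most six possibilities for $\chi_p$, and hence for $\psi_p$. By Proposition~\ref{proposition: multiplicity}, applied to $C$, each possibility arises from $O(X^\epsilon)$ points $p$. We thus obtain $\gg X^{1/4-\epsilon}$ distinct fields of each degree.
\end{proof}

\section{Extensions of degree $7$}\label{section: seven}

In this section $K=\Q(\sqrt{-7})$. Put $\delta=\sqrt{-7}$ and $\alpha=(-1+\delta)/2$, so that $\alpha^2+\alpha+2=0$. The curve
\[
\mathcal X\colon\quad x^4+y^4+z^4+3\alpha(x^2y^2+y^2z^2+z^2x^2)=0
\]
is a model of the Klein quartic, whose geometric automorphism group is $\mathrm{PSL}_2(\mathbb F_7)$; see \cite{Elk}. The two lemmas below are also essentially in \cite{Elk}. We include proofs because the exact fields of definition matter here.

\begin{lemma}\label{lemma: Klein cover}
The curve $\mathcal X$ has a $K$-automorphism $\sigma$ of order $7$. The quotient $\mathcal X/\langle\sigma\rangle$ is isomorphic to $\PP^1_K$, and the quotient map has three branch points.
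\end{lemma}

\begin{proof}
The signed permutations of the coordinates form a subgroup $\mathrm S_4$ of $\mathrm{PSL}_2(\mathbb F_7)$ that is fixed pointwise by $G_K$. The outer automorphisms of $\mathrm{PSL}_2(\mathbb F_7)$ exchange its two conjugacy classes of subgroups isomorphic to $\mathrm S_4$, and these subgroups have trivial centralizer. Hence $G_K$ acts trivially on the whole automorphism group.

An automorphism of order $7$ of a curve of genus $3$ has three fixed points and a quotient of genus $0$, by the Riemann--Hurwitz formula. The branch divisor is $K$-rational of odd degree, so the quotient is $\PP^1_K$.
\end{proof}

\begin{lemma}\label{lemma: Klein map}
There is a nonconstant morphism $\phi\colon\mathcal X\to E_7$ defined over $K$.
\end{lemma}

\begin{proof}
Work in the chart $y=1$, and put $U=\alpha^2x^2$ and $W=2z^2+3\alpha(x^2+1)$. The equation of $\mathcal X$ gives
\[
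W^2=(3\alpha-2)\bigl((3\alpha+2)(x^4+1)+6\alpha x^2\bigr).
\]
We have $3\alpha+2=\alpha^4$, $3\alpha-2=-\delta\alpha^2$, and $6\alpha=-\alpha^2(1+\alpha^4)$. Therefore
\[
(xW)^2=-\delta\,U(U-1)(U-\alpha^4).
\]
With $V=\delta(\alpha^4-U)$, this becomes
\[
(\delta xW)^2=V(V-\alpha+10)(V+\alpha+11)=V^3+21V^2+112V .
\]
We take $\phi=(V,\delta xW)$.
\end{proof}

We also need the following extension of the theorem of Coates and Wiles, due to Arthaud \cite{Art}; see also \cite{Rub}.

\begin{theorem}\label{theorem: Arthaud}
Let $E$ be an elliptic curve over an imaginary quadratic field $K$, with complex multiplication by $\mathcal O_K$, and let $L/K$ be a finite abelian extension. If $E(L)$ is infinite, then $L(E/L,1)=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{theorem: seven}]
The curve $E_7$ is the curve 49A1 of \cite{Cre}, and $L(E_7/\Q,1)\ne0$. It is $\Q$-isogenous to its twist by $-7$, so $L(E_7/K,1)=L(E_7/\Q,1)^2\ne0$. In particular, $E_7(K)$ is finite, by Theorem~\ref{theorem: Arthaud}.

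Let $t\in\PP^1(K)$ lie outside the branch locus of the cover in Lemma~\ref{lemma: Klein cover}, and let $Q$ be a point of $\mathcal X$ above $t$. The field $L_t=K(Q)$ is the fixed field of the kernel of $\psi_t$, so it is cyclic of degree $1$ or $7$. The map $\phi$ of Lemma~\ref{lemma: Klein map} is finite, and $E_7$ has only finitely many torsion points of degree at most $7$ over $K$. Hence $\phi(Q)$ has infinite order for all but finitely many $t$. Since $E_7(K)$ is finite, for these $t$ the field $L_t$ has degree $7$, and $E_7$ has new points over it.

By Lemma~\ref{lemma: conductor}, the conductor of $L_t$ has norm $O(H(t)^3)$. By \eqref{equation: Schanuel}, this norm is at most $X$ for $\gg X^{2/3}$ values of $t$. Each field leaves six possibilities for $\psi_t$, so by Proposition~\ref{proposition: multiplicity} it arises from $O(X^\epsilon)$ values of $t$. This proves (i).

For each of these fields, Theorem~\ref{theorem: Arthaud} gives
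\[
0=L(E_7/L_t,1)=L(E_7/K,1)\prod_{\chi\ne1}L(E_7/K,\chi,1),
\]
where $\chi$ runs over the nontrivial characters of $\Gal(L_t/K)$. The first factor is nonzero, so $L(E_7/K,\chi,1)=0$ for some $\chi$ of order $7$. This character determines $L_t$ and has the same conductor, which proves (ii).
\end{proof}

\section{Additional remarks}\label{section: remarks}

\subsection{The Jacobian of $C$}

The identities of \S\ref{section: nine} reflect the following property of the curve \eqref{equation: C}.

\begin{proposition}
The Jacobian of $C$ is isogenous over $\Qbar$ to $E_9^6$.
\end{proposition}

\begin{proof}
We work over $\Qbar$, where $C$ is given by $\nu^3=h$. The substitution $u_i\mapsto u_{i+1}$ multiplies $h$ by $\omega$. It lifts to an automorphism of $C$ of order $9$ that multiplies $\nu$ by $\zeta_9$, and whose cube generates the group of the cover $C\to\mathcal Q$. Since $\mathcal Q$ has genus $0$, the ring $\Z[\zeta_9]$ acts on $\Jac(C)$.

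The formula for $P_0$ defines a nonconstant map $C\to E_9$. Thus $\Hom(\Jac(C),E_9)$ is a nonzero torsion-free $\Z[\zeta_9]$-module, and its rank over $\Z$ is at least $6$. The curve $E_9$ has no complex multiplication, so $E_9^6$ is an isogeny factor of $\Jac(C)$, which has dimension $6$.
\end{proof}

\subsection{The ground field $\Q$}\label{section: real}

Neither construction produces Dirichlet characters. The cover $C\to\mathcal Q$ is defined over $\Q$, and the hypothesis that $-1$ is a sum of two squares is used only to find points on $\mathcal Q$. However, this conic has no real points. In degree $7$, the branch cycle lemma shows that the number of branch points of a $\Z/7\Z$-cover defined over $\Q$ is divisible by $6$. The cover of Lemma~\ref{lemma: Klein cover} therefore does not descend to $\Q$ together with its group action. We do not know whether $N_7(E/\Q,X)$ or $N_9(E/\Q,X)$ can be unbounded.

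\end{document}
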